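\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{exa}[lem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\rD}{\mathrm{D}}
\newcommand{\rF}{\mathrm{F}}
\newcommand{\rX}{\mathrm{X}}
\newcommand{\air}{\mathrm{a}}
\newcommand{\ocn}{\mathrm{o}}
\newcommand{\nH}{\nabla_{\mathrm{H}}}
\newcommand{\DH}{}
\newcommand{\LapH}{\Delta_{\mathrm{H}}}
\DeclareMathOperator{\divH}{div_{H}}
\newcommand{\dt}{\partial_t}

\title[A short proof of decay for the CAO-system]{Long-term behaviour of the CAO-system: A short proof with sharp decay rates}
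\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{35Q86, 35B40, 35K55}
\keywords{CAO-problem, primitive equations, nonlinear interface conditions, polynomial decay}

\begin{document}

\begin{abstract}
We give a short proof of Binz's theorem that every strong solution of the coupled atmosphere-ocean system converges in $\rH^1$ to a constant state at a polynomial rate. Advection and pressure are shown to be small relative to the viscous term, so that the velocity estimates follow from a single autonomous differential inequality. A time shift then improves the decay of the gradient from $t^{-3/2}$ to $t^{-2}$, and that of the pressure gradient from $t^{-2}$ to $t^{-3}$. The rates $t^{-1}$ for the velocity and $t^{-2}$ for its gradient are attained on an open set of initial data.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{coupled atmosphere-ocean system} (CAO-system) of Lions, Temam and Wang \cite{LTW93,LTW95} consists of two \emph{primitive equations} which exchange momentum through a drag law. The fluids occupy the layers $\Omega^\air=\T^2\times(p_a,p_s)$ and $\Omega^\ocn=\T^2\times(-h,0)$, where $0<p_a<p_s$ and $h>0$. Their velocities $u^\air=(v^\air,w^\air)$ and $u^\ocn=(v^\ocn,w^\ocn)$ satisfy
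\begin{equation}\label{eq:CAO}\tag{CAO}
\left\{
\begin{aligned}
\dt v^\air+u^\air\cdot\nabla v^\air+\nH\Phi_s&=\LapH v^\air+\partial_p(p^2\partial_p v^\air), & \operatorname{div}u^\air&=0 &&\text{in }\Omega^\air,\\
\dt v^\ocn+u^\ocn\cdot\nabla v^\ocn+\nH\pi_s&=\Delta v^\ocn, & \operatorname{div}u^\ocn&=0 &&\text{in }\Omega^\ocn .
\end{aligned}
\right.
\end{equation}
The geopotential $\Phi_s$ and the pressure $\pi_s$ do not depend on the vertical variable, and $w^\air,w^\ocn$ vanish on the boundaries of their layers. With the jump $[v]:=v^\air|_{p=p_s}-v^\ocn|_{z=0}$ and the drag $g(v):=p_s|[v]|\,[v]$, the remaining boundary conditions are
\begin{equation}\label{eq:bc}
\partial_pv^\air|_{p=p_a}=\partial_zv^\ocn|_{z=-h}=0,\qquad
-p_s^2\,\partial_pv^\air|_{p=p_s}=\partial_zv^\ocn|_{z=0}=g(v).
\end{equation}

For a single layer, Cao and Titi \cite{CT07} obtained global strong solutions for large data, and exponential decay was shown by Hieber and Kashiwabara \cite{HK16} in the presence of a no-slip bottom. For the coupled system, global well-posedness is due to Binz, Brandt, Hieber and Z\"ochling \cite{BBHZ25}. The long-term behaviour was studied by Binz \cite{Bin26}, who found that the convergence is only polynomial because the drag degenerates at $[v]=0$. We know of no other proof of his theorem.

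\subsection{Main results}

We regard $v=(v^\air,v^\ocn)$, $w=(w^\air,w^\ocn)$ and $\Pi=(\Phi_s,\pi_s)$ as functions on the disjoint union $\Omega$ of the two layers. All derivatives and Sobolev spaces are taken layer by layer, and $\|\cdot\|$ is the norm of $\rL^2(\Omega)$. A bar denotes the vertical average within a layer. The phase space is
\[
\rX:=\{v\in\rH^1(\Omega;\R^2)\colon \divH\overline v=0\text{ in both layers}\}.
\]
The solutions under study are provided by \cite[Theorem 3.1]{BBHZ25}, whose Hilbert space case is the following. It is the only result on the CAO-system that we use.

\begin{theoremA}[Global well-posedness]\label{thm:A}
For each $v_0\in\rX$, the problem \eqref{eq:CAO}, \eqref{eq:bc}, $v(0)=v_0$ has a unique global strong solution, and for all $T>0$
\[
v\in\rH^1(0,T;\rL^2(\Omega))\cap\rL^2(0,T;\rH^2(\Omega))\cap\rC([0,T];\rX).
\]
\end{theoremA}

Let $c:=|\Omega|^{-1}\int_\Omega v_0$. The main result of \cite{Bin26}, Theorem C there, consists of the bounds
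\begin{equation}\label{eq:binz}
\|v(t)-c\|\le \frac{C}{1+t},\qquad
\|\nabla v(t)\|+\|w(t)\|\le \frac{C}{(1+t)^{3/2}},\qquad
\|\nH\Pi(t)\|\le \frac{C}{(1+t)^{2}},
\end{equation}
and the assertion that the rates for $v$ and $\nabla v$ are optimal. We prove the two theorems below, in which
\[
\rD:=\|\nH v\|^2+\|p\,\partial_pv^\air\|_{\rL^2(\Omega^\air)}^2+\|\partial_zv^\ocn\|_{\rL^2(\Omega^\ocn)}^2+p_s\|[v]\|_{\rL^3(\T^2)}^3
\]
is the \emph{dissipation}.

\begin{theoremA}[Long-term behaviour]\label{thm:B}
For each $v_0\in\rX$ there is $C>0$ such that for all $t\ge0$
\[
\|v(t)-c\|_{\rH^1}\le \frac{C}{1+t},\qquad
\rD(t)\le \frac{C}{(1+t)^{3}},\qquad
\|\nabla v(t)\|+\|w(t)\|\le \frac{C}{(1+t)^{2}}.
\]
Moreover, $\nH\Pi\in\rC((0,\infty);\rL^2(\Omega))$, and for each $\tau>0$ there is $C_\tau>0$ such that
\[
\|\nH\Pi(t)\|\le C_\tau(1+t)^{-3}\qquad\text{for all }t\ge\tau .
\]
\end{theoremA}

\begin{theoremA}[Optimality]\label{thm:C}
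For every $v_0$ in a non-empty open subset of $\rX$ there is $\gamma>0$ such that for all large $t$
\[
\|v(t)-c\|\ge\gamma\,t^{-1},\qquad \rD(t)\ge\gamma\,t^{-3},\qquad \|\nabla v(t)\|\ge\gamma\,t^{-2}.
\]
\end{theoremA}

These theorems contain the result of \cite{Bin26} apart from two assertions, both of which are false as stated there.
\begin{enumerate}[(i)]
\item The exponent $3/2$ is not optimal for $\|\nabla v\|$. It is optimal for $\rD^{1/2}$, the quantity estimated in \cite{Bin26}, but the optimal exponent for the gradient is $2$.
\item The pressure bound, stated for all $t\ge0$ in \cite[Section 4]{Bin26}, cannot hold up to $t=0$ for general $\rH^1$-data. See Example \ref{exa:pressure}.
\end{enumerate}
Theorem \ref{thm:B} also shows that $v$ approaches its mean over each layer at the faster rate $t^{-2}$ in $\rH^1$, which answers the first open problem of \cite{Bin26}.

\subsection{The main ideas of the proof and related work}

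A Galilean transformation reduces the problem to $c=0$. We write it as $\dt v=Lv-R$, where $Lv$ is the viscous term and $R$ is the sum of advection and pressure gradient. Under \eqref{eq:bc}, $-Lv$ is the $\rL^2$-gradient of a convex functional $\rF$ comparable to $\rD$. The key estimate is
\[
\|R\|\le C\|v\|_{\rH^1}\|Lv\| ,
\]
with no term of lower order. It holds because $R$ vanishes on all states that are constant in each layer, and because the monotonicity of the drag lets $\|Lv\|$ control the deviation from such states in $\rH^2$. As soon as $\rF$ is small we therefore have
\[
\rF'\le-\tfrac12\|Lv\|^2\le-\gamma\,\rF^{4/3}.
\]
This inequality traps the solution and yields the first two bounds in \eqref{eq:binz} at once.

In \cite{Bin26} the corresponding inequality carries an error term. That term is handled by a continuation argument, a separate decay estimate for the energy and three successive barrier arguments. None of these is needed here. We also dispense with the Hessian-Laplacian identity, the analyticity in time and the large-data a-priori estimates used there. For the pressure, we apply the monotonicity once more, to a time shift of the solution. The sharp gradient rate is a by-product of this step.

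The dissipation functional, the Poincar\'e inequality with a jump term and the exponent $4/3$ come from \cite{Bin26}, where the inequality without error term is derived for a one-dimensional toy model. That a {\L}ojasiewicz argument tolerates a perturbation dominated by the gradient is a known principle, see Chill, Haraux and Jendoubi \cite{CHJ09}. Tangential difference quotients for monotone boundary conditions are classical, see \cite[Chapter 3]{Gri85}, and the anisotropic estimates follow \cite{CT07,HK16}. For semilinear equations, Ghisi, Gobbino and Haraux \cite{GGH} constructed open sets of slow solutions and showed that their gradients decay faster than the solutions themselves. Theorem \ref{thm:C} is an analogue, although their hypotheses exclude our nonlinearities.

\subsection{Structure of the article}

Section \ref{sec:prelim} fixes the notation, and Section \ref{sec:dynamics} contains the balance laws. In Section \ref{sec:asymptotics} we prove three estimates at fixed time, deduce Theorems \ref{thm:B} and \ref{thm:C}, and close with the example.

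\section{Preliminaries}\label{sec:prelim}

Let $x\in\T^2$ be the horizontal and $\zeta\in\{p,z\}$ the vertical variable. Put $\kappa:=p^2$ on $\Omega^\air$ and $\kappa:=1$ on $\Omega^\ocn$, and define
\[
Lv:=\LapH v+\partial_\zeta(\kappa\,\partial_\zeta v),\qquad
a(v,\varphi):=\int_\Omega \nH v:\nH\varphi+\kappa\,\partial_\zeta v\cdot\partial_\zeta\varphi .
\]
Then $a(v):=a(v,v)$ is comparable to $\|\nabla v\|^2$. Let $\mathcal D$ be the set of all $v\in\rH^2(\Omega;\R^2)$ satisfying \eqref{eq:bc}. Integration by parts gives
\begin{equation}\label{eq:green}
-(Lv,\varphi)=a(v,\varphi)+\int_{\T^2}g(v)\cdot[\varphi]\qquad(v\in\mathcal D,\ \varphi\in\rH^1).
\end{equation}
The map $\xi\mapsto|\xi|\xi$ is monotone, being the gradient of $|\xi|^3/3$. Hence
\begin{equation}\label{eq:mono}
a(v-\tilde v)\le-\bigl(L(v-\tilde v),v-\tilde v\bigr)\qquad(v,\tilde v\in\mathcal D).
\end{equation}

For $f\in\rX$ set $w(f):=-\int_{\zeta_0}^\zeta\divH f$, where $\zeta_0=p_a$ or $\zeta_0=-h$, and $u(f):=(f,w(f))$. The field $u(f)$ is divergence-free and tangent to $\partial\Omega$. For $f\in\rX\cap\rH^2$ and $\varphi\in\rH^2$ we thus have
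\begin{equation}\label{eq:cancel}
(u(f)\cdot\nabla\varphi,\varphi)=0,\qquad (\nH\Pi,f)=0,\qquad
\overline{u(f)\cdot\nabla f}=\divH\overline{f\otimes f}.
\end{equation}
With $u=u(v)$, the system \eqref{eq:CAO}, \eqref{eq:bc} says that for almost every $t$
\begin{equation}\label{eq:evol}
v\in\mathcal D\cap\rX,\qquad \dt v=Lv-R,\qquad R:=u\cdot\nabla v+\nH\Pi .
\end{equation}
Let $Q$ be the orthogonal projection of $\rL^2(\T^2;\R^2)$ onto gradients. We average \eqref{eq:evol} over a layer of thickness $\ell$ and apply $Q$, which annihilates $\dt\overline v$ and $\LapH\overline v$. This gives
\begin{equation}\label{eq:pressure}
\nH\Pi=Q\bigl(\pm\ell^{-1}g(v)-\overline{u\cdot\nabla v}\bigr),
\end{equation}
with the plus sign in the ocean.

Finally, let $\|\cdot\|_{r,q}$ be the norm of $\rL^r_\zeta\rL^q_x$. For $q\in\{2,4\}$,
\begin{equation}\label{eq:aniso}
\|u(f)\|_{\infty,q}\le C\bigl(\|f\|_{2,q}+\|\nabla f\|_{2,q}\bigr),\qquad
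\|f\|_{2,4}^2\le C\|f\|\,\|f\|_{\rH^1}.
\end{equation}
The first inequality is the fundamental theorem of calculus in $\zeta$. The second, valid for all $f\in\rH^1$, is Ladyzhenskaya's inequality on $\T^2$ integrated in $\zeta$.

\section{Dynamics}\label{sec:dynamics}

For $v\in\rH^1$ define
\[
\rF(v):=\tfrac12a(v)+\tfrac{p_s}3\|[v]\|_{\rL^3(\T^2)}^3 .
\]
We write $\rF(t)=\rF(v(t))$ along a solution. Clearly $2\rF\le\rD\le3\rF$, and $\rD=-(Lv,v)$ for $v\in\mathcal D$ by \eqref{eq:green}.

\begin{lem}[Balance laws]\label{lem:balance}
The function $\rF(t)$ is locally absolutely continuous, and almost everywhere
\[
\frac{d}{dt}\int_{\Omega^\ocn}v=\int_{\T^2}g(v)=-\frac{d}{dt}\int_{\Omega^\air}v,\qquad
\frac{d}{dt}\|v\|^2=-2\rD,\qquad
\rF'=-\|Lv\|^2+(R,Lv).
\]
\end{lem}

\begin{proof}
Integrate \eqref{eq:evol} over each layer, or test it with $v$. By \eqref{eq:cancel} the term $R$ drops out in both cases, and the first two laws follow.

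For the third we use the chain rule \cite[Lemme 3.3]{Bre73}: if $\phi$ is proper, convex and lower semicontinuous on a Hilbert space $H$, if $v\in\rH^1(0,T;H)$, and if $f\in\rL^2(0,T;H)$ satisfies $f(t)\in\partial\phi(v(t))$ almost everywhere, then $\phi(v)$ is absolutely continuous with derivative $(f,\dt v)$. The functional $\rF$ is convex and continuous on $\rH^1$ and controls $\|\nabla v\|^2$. Its extension by $+\infty$ is therefore lower semicontinuous on $\rL^2$. By \eqref{eq:green}, $-Lv\in\partial\rF(v)$ for $v\in\mathcal D$. Thus $\rF'=-(Lv,\dt v)$, and we insert \eqref{eq:evol}.
\end{proof}

In particular, $\int_\Omega v$ is conserved. The functions $v(t,x+ct,\zeta)-c$ and $\Pi(t,x+ct)$ again solve \eqref{eq:CAO}, \eqref{eq:bc}, with the same regularity. It therefore suffices to treat the case $c=0$, and from now on we assume
\[
\int_\Omega v(t)=0\qquad\text{for all }t\ge0 .
\]

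\section{Asymptotics}\label{sec:asymptotics}

\subsection{Estimates at fixed time}

The constants in this subsection depend only on $\Omega$.

\begin{lem}[Poincar\'e inequality]\label{lem:poincare}
Let $v\in\rH^1$ with $\int_\Omega v=0$, and put $m:=\int_{\Omega^\ocn}v$. Then
\[
\|v\|_{\rH^1}\le C\bigl(|m|+\|\nabla v\|\bigr),\qquad
|m|\le C\bigl(\|[v]\|_{\rL^2(\T^2)}+\|\nabla v\|\bigr).
\]
In particular, $\|v\|_{\rH^1}\le C\,\rF(v)^{1/3}$ if $\rF(v)\le1$.
\end{lem}

\begin{proof}
The means of $v$ over the two layers form the function $b=(-m/|\Omega^\air|,\,m/|\Omega^\ocn|)$, whose jump is a fixed non-zero multiple of $m$. The usual Poincar\'e and trace inequalities give $\|v-b\|_{\rH^1}+\|[v]-[b]\|_{\rL^2(\T^2)}\le C\|\nabla v\|$. Both estimates follow, and together they yield $\|v\|_{\rH^1}\le C(\rF^{1/3}+\rF^{1/2})$.
\end{proof}

\begin{lem}[Elliptic estimate]\label{lem:elliptic}
Every $v\in\mathcal D$ satisfies $\|\nabla v\|_{\rH^1}\le C\|Lv\|$.
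\end{lem}

\begin{proof}
Let $\delta$ be a difference quotient in a horizontal direction $x_i$, with adjoint $\delta^*$. Horizontal translates of $v$ belong to $\mathcal D$, so \eqref{eq:mono} gives
\[
a(\delta v)\le-(L\delta v,\delta v)=-(Lv,\delta^*\delta v)\le\|Lv\|\,\|\partial_i\delta v\|\le\|Lv\|\,a(\delta v)^{1/2}.
\]
Hence $\|\nabla\nH v\|\le C\|Lv\|$. This also bounds $\nH v$, which has horizontal mean zero, and $\partial_\zeta(\kappa\partial_\zeta v)=Lv-\LapH v$. Since $\kappa\partial_\zeta v$ vanishes at $\zeta=\zeta_0$, the bounds for $\partial_\zeta v$ and $\partial_\zeta^2v$ follow.
\end{proof}

\begin{lem}[Advection and pressure]\label{lem:R}
Let $v\in\mathcal D\cap\rX$, and let $\nH\Pi$ be given by \eqref{eq:pressure}. Then
\[
\|R\|\le\|u\cdot\nabla v\|+\|\nH\Pi\|\le C\|v\|_{\rH^1}\|Lv\| .
\]
\end{lem}

\begin{proof}
By H\"older's inequality and \eqref{eq:aniso},
\[
\|u\cdot\nabla v\|\le\|u\|_{\infty,4}\|\nabla v\|_{2,4}
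\le C\bigl(\|v\|_{2,4}+\|\nabla v\|_{2,4}\bigr)\|\nabla v\|_{2,4}
\le C\|v\|_{\rH^1}\|\nabla v\|_{\rH^1}.
\]
The projection $Q$ annihilates constants. The Sobolev--Poincar\'e inequality for $\mathrm W^{1,1}(\T^2)\hookrightarrow\rL^2(\T^2)$ and the trace theorem therefore give, with norms on $\T^2$ in the first three terms,
\[
\|Qg(v)\|_{\rL^2}\le C\|\nH g(v)\|_{\rL^1}\le C\|[v]\|_{\rL^2}\|[\nH v]\|_{\rL^2}\le C\|v\|_{\rH^1}\|\nabla v\|_{\rH^1}.
\]
Now apply \eqref{eq:pressure} and Lemma \ref{lem:elliptic}.
\end{proof}

\subsection{Trapping and convergence to equilibrium}

From here on, constants may depend on the solution. The next proposition already contains the first two bounds in \eqref{eq:binz}, because $\|\nabla v\|+\|w\|\le C\rF^{1/2}$.

\begin{prop}[Polynomial convergence]\label{prop:decay}
There is $t_0\ge1$ such that $\|R\|\le\frac12\|Lv\|$ for almost every $t\ge t_0$. For all $t\ge0$,
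\begin{equation}\label{eq:decay}
\|v(t)\|_{\rH^1}\le C(1+t)^{-1},\qquad \rF(t)+\int_t^\infty\|Lv\|^2\le C(1+t)^{-3}.
\end{equation}
\end{prop}

\begin{proof}
By Lemmas \ref{lem:poincare} and \ref{lem:R} there is $\varepsilon\in(0,1]$ such that $\rF\le\varepsilon$ implies $\|R\|\le\frac12\|Lv\|$. At almost all such times, Lemma \ref{lem:balance} gives
\begin{equation}\label{eq:Fprime}
\rF'\le-\tfrac12\|Lv\|^2 .
\end{equation}
The energy law shows that $\rF\le\rD/2$ is integrable on $(0,\infty)$, so $\rF(t_0)<\varepsilon$ for some $t_0\ge1$. By \eqref{eq:Fprime}, $\rF$ cannot rise to the level $\varepsilon$ afterwards. Thus \eqref{eq:Fprime} holds almost everywhere on $[t_0,\infty)$. There we also have, by Lemma \ref{lem:poincare},
\[
2\rF\le\rD=-(Lv,v)\le C\|Lv\|\,\rF^{1/3}.
\]
Consequently $\rF'\le-\gamma\rF^{4/3}$ for some $\gamma>0$, and integration gives $\rF(t)\le C(1+t)^{-3}$. Lemma \ref{lem:poincare} and \eqref{eq:Fprime} now yield \eqref{eq:decay} for $t\ge t_0$. The regularity in Theorem \ref{thm:A} extends it to $[0,t_0]$ with a larger constant.
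\end{proof}

\subsection{The pressure and the sharp rate of the gradient}

By Lemma \ref{lem:R}, a pointwise bound for the pressure follows from a pointwise bound for $Lv$. We obtain the latter from the time derivative.

\begin{lem}[Decay of the time derivative]\label{lem:dt}
We have $\|\dt v(t)\|\le Ct^{-2}$ for almost every $t>0$, and $\nabla\dt v\in\rL^2(\tau,\infty;\rL^2)$ for each $\tau>0$.
\end{lem}

\begin{proof}
For $\eta>0$ put $\tilde v:=v(\cdot+\eta)$ and $d:=(\tilde v-v)/\eta$. Up to a pressure gradient, $\dt d-Ld$ equals $-u(\tilde v)\cdot\nabla d-u(d)\cdot\nabla v$. We test with $d$ and set $\beta:=\|\nabla v\|_{2,4}$. By \eqref{eq:mono}, \eqref{eq:cancel}, \eqref{eq:aniso} and Young's inequality,
\begin{align*}
\frac12\frac{d}{dt}\|d\|^2+a(d)&\le\beta\,\|u(d)\|_{\infty,2}\|d\|_{2,4}
\le C\beta\,\|d\|^{1/2}\bigl(\|d\|+\|\nabla d\|\bigr)^{3/2}\\
&\le\tfrac12a(d)+C(\beta+\beta^4)\|d\|^2 .
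\end{align*}
Since $\|\nabla v\|$ is bounded in time, \eqref{eq:aniso} and Lemma \ref{lem:elliptic} give $\beta+\beta^4\le C(\|Lv\|+\|Lv\|^2)$. This is integrable on $(0,\infty)$, because \eqref{eq:decay} implies $\int_n^{n+1}\|Lv\|\le C(1+n)^{-3/2}$. By Gronwall's inequality,
\[
\|d(t)\|^2+\int_t^\infty\|\nabla d\|^2\le C\|d(s)\|^2\qquad(0\le s\le t),
\]
with $C$ independent of $s$, $t$ and $\eta$. Now average over $s\in(t/2,t)$. The function $d(s)$ is the mean of $\dt v$ over $(s,s+\eta)$, and $\|\dt v\|\le C\|Lv\|$ by Lemma \ref{lem:R}. Hence \eqref{eq:decay} gives
\[
\|d(t)\|^2+\int_t^\infty\|\nabla d\|^2\le\frac Ct\int_{t/2}^\infty\|Lv\|^2\le Ct^{-4}.
\]
Letting $\eta\to0$ proves both claims.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
The bounds for $\|v\|_{\rH^1}$ and $\rD$ are contained in \eqref{eq:decay}. For almost every $t\ge t_0$ we have $\|R\|\le\frac12\|Lv\|$, so $\|Lv\|\le2\|\dt v\|\le Ct^{-2}$. Lemmas \ref{lem:elliptic} and \ref{lem:R} then give
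\begin{equation}\label{eq:final}
\|\nabla v(t)\|_{\rH^1}\le Ct^{-2},\qquad \|\nH\Pi(t)\|\le Ct^{-3}\qquad\text{for almost every }t\ge t_0 .
\end{equation}
As $v$ is continuous in $\rH^1$ and $\|w\|\le C\|\nabla v\|$, the bounds for $\|\nabla v\|$ and $\|w\|$ follow for all $t\ge0$.

It remains to show that $\nH\Pi$ is continuous on $(0,\infty)$, for then \eqref{eq:final} extends to all $t\ge\tau$. On a compact interval $J\subset(0,\infty)$, Lemma \ref{lem:dt} and the trace theorem \cite[Chapter 1, Theorem 3.1]{LM72} give
\[
v\in\rH^1(J;\rH^1)\cap\rL^2(J;\rH^2)\hookrightarrow\rC(J;\rH^{3/2}).
\]
Since $\rH^{1/2}(\T^2)\hookrightarrow\rL^4(\T^2)$, the functions $v$ and $\nabla v$ are continuous in the norm $\|\cdot\|_{2,4}$, and $[v]$ is continuous in $\rL^4(\T^2)$. By \eqref{eq:aniso}, the right-hand side of \eqref{eq:pressure} is thus continuous in $\rL^2$.
\end{proof}

\subsection{Optimality}

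The slowly decaying quantity is the momentum $m(t)=\int_{\Omega^\ocn}v(t)$ of the ocean.

\begin{proof}[Proof of Theorem \ref{thm:C}]
By Lemmas \ref{lem:balance} and \ref{lem:poincare} there is $K=K(\Omega)>0$ with
\[
|m'|\le p_s\|[v]\|_{\rL^2(\T^2)}^2\le C\|v\|_{\rH^1}^2\le K\bigl(|m|^2+\rD\bigr).
\]
Put $Y:=|m|-K\|v\|^2$. The energy law and $|m|^2\le2Y^2+2K^2\|v\|^4$ yield
\[
Y'\ge K\bigl(\rD-|m|^2\bigr)\ge-2KY^2+K\bigl(\rD-2K^2\|v\|^4\bigr).
\]
If $\|v\|\le1$, then $\|v\|^3\le C(\Omega)\,\rD$: this follows from Lemma \ref{lem:poincare} when $\rF\le1$ and is trivial otherwise. As $\|v(t)\|\le\|v_0\|$, the last bracket is therefore non-negative for all times, provided that $\|v_0\|<\varepsilon_0$ for a suitable $\varepsilon_0=\varepsilon_0(\Omega)$. If also $Y(0)>0$, integration of $Y'\ge-2KY^2$ gives
\[
C\|v(t)\|\ge|m(t)|\ge Y(t)\ge\bigl(Y(0)^{-1}+2Kt\bigr)^{-1}.
\]
The two conditions, imposed on $v_0-c$, define an open subset of $\rX$. It contains every pair of distinct, sufficiently close constants.

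Since $\|\nabla v\|\le Ct^{-2}$, Lemma \ref{lem:poincare} now gives $\|[v]\|_{\rL^2(\T^2)}\ge\gamma t^{-1}$ for large $t$, and this implies the bound for $\rD$. Finally, \eqref{eq:bc} and \eqref{eq:final} show that for almost all large $t$
\[
\gamma^4t^{-4}\le C\|g(v)\|_{\rL^2(\T^2)}^2
=2C\int_{\Omega^\ocn}\partial_zv\cdot\partial_z^2v\le C't^{-2}\|\nabla v\| .
\]
By continuity, the resulting bound for $\|\nabla v\|$ holds for all large $t$.
\end{proof}

The restriction to $t\ge\tau>0$ in the pressure estimate is necessary.

\begin{exa}[Unbounded pressure at the initial time]\label{exa:pressure}
Let $f$ be smooth on $\T^2\setminus\{0\}$ and equal to $|\log|x||^{1/3}$ near $0$. Then $f\in\rH^1(\T^2)$, but $f^2\notin\rH^1(\T^2)$. Take
\[
v_0^\air=0,\qquad v_0^\ocn=f(x)\bigl(\cos(2\pi z/h),\,\sin(2\pi z/h)\bigr).
\]
Then $\overline{v_0}=0$, so $v_0\in\rX$, and $\overline{v_0^\ocn\otimes v_0^\ocn}=\frac12f^2I$. By \eqref{eq:pressure} and \eqref{eq:cancel},
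\[
\divH\divH\overline{v^\ocn\otimes v^\ocn}=\divH\bigl(h^{-1}g(v)-\nH\pi_s\bigr)\qquad(t>0).
\]
As $t\to0$ we have $v(t)\to v_0$ in $\rH^1$. Hence $g(v)$ stays bounded in $\rL^2(\T^2)$, and the left-hand side tends to $\frac12\LapH f^2$ in the sense of distributions. If $\nH\pi_s$ were bounded in $\rL^2$ along a sequence $t_n\to0$, we would obtain $\LapH f^2\in\rH^{-1}(\T^2)$ and thus $f^2\in\rH^1(\T^2)$. Therefore $\|\nH\pi_s(t)\|_{\rL^2}\to\infty$ as $t\to0$.
\end{exa}

\end{document}
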